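# Beyond 1/k: Dimension-Free Guarantees for a Frank-Wolfe Method on Polytopes with Sparse Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a randomized Frank-Wolfe (conditional gradient) method that beats the $O(1/k)$ rate for every smooth convex objective on a large class of combinatorial polytopes. Suppose that a polytope in $[0,1]^n$ has diameter at most $D\le\sqrt n$ and that each of its edges changes at most $s$ coordinates, and put $\kappa=sn/D^2$. For an $L$-smooth objective, $k$ gradients and linear optimizations give a certified gap whose expectation is
$$O\left(\frac{LD^2}{k}\min\Big\{1,\Big(\frac{\kappa\ln k}{k}\Big)^{1/3}\Big\}\right).$$
For a matroid of rank $r$ one has $\kappa=n/r$. Hence on matroids of linear rank the rate is $\tilde O(LD^2/k^{4/3})$, with no further dependence on the dimension. Neither strong convexity nor any property of the optimal face is assumed. We also show that $\kappa$ is, up to a logarithm, the number of iterations for which the rate $LD^2/k$ remains optimal. Finally, we reduce the number of greedy computations for approximate submodular minimization and fractional matroid intersection from $O(\zeta^{-2})$ to $\tilde O(\zeta^{-3/2})$, where $\zeta$ is the error per element.

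## 1 Introduction

On many polytopes it is much easier to optimize a linear function than to compute a projection. Matroid polytopes and submodular base polytopes are standard examples: linear optimization is one pass of the greedy algorithm, whereas projection involves submodular minimization. The method of Frank and Wolfe [6] suits such regions. It uses one gradient and one linear optimization per iteration, stores a few vectors, and returns a convex combination of the vertices it has found.

Freund and Grigas [7] analyze this method for arbitrary step-sizes, warm starts, and inexact oracles. For an $L$-smooth objective on a region of diameter $D$, they obtain the gap $2LD^2/(k+4)$ after $k$ iterations. They describe this slow rate as the price of cheap subproblems and structured iterates. Lan and Zhou [17] later reduced the number of gradients, but not the number of linear optimizations. Indeed, the order $LD^2/k$ cannot be improved on a simplex of dimension at least $2k$, see Jaggi [14] and Lan [16].

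Faster rates are known in several situations.

- On polytopes, Garber and Hazan [12] and Lacoste-Julien and Jaggi [15] prove linear convergence for strongly convex objectives. Their iteration bounds grow at least linearly with the dimension $n$.
- Cutting-plane methods also have logarithmic dependence on the accuracy, with bounds at least linear in $n$ [18, 26].
- Garber and Meshi [13], Garber [10, 11], and Wirth et al. [25] exploit growth conditions together with a low-dimensional optimal face or strict complementarity.
- Pokutta proves asymptotic $o(1/k)$ rates on fixed instances under a sharpness condition [21], and optimal rates on strongly convex regions [22].

These results leave open the large-scale regime in which $k\ll n$ and nothing is known about the optimal face. To our knowledge, no guarantee better than $O(1/k)$ was available there, even for projecting onto a matroid polytope of rank $n/2$. The simplex does not explain this, because its diameter is very small relative to its dimension.

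Our first contribution is a method that beats $1/k$ in this regime. Section 2 describes a warm-start stage that reduces the gap by a constant factor. Section 3 chains such stages and obtains the rate stated in the abstract. The number $\kappa$ in that rate is, for example, at most $3$ for the spanning trees of any simple planar graph. An iteration still consists of one gradient, one linear optimization, and $O(n)$ other operations.

Our second contribution is the mechanism behind the rate. The analysis in [7] charges a curvature term of order $LD^2$ for every step. In our method the corresponding charge is proportional to the change in the subproblem solution. We prove that this change is small on average. The updates preserve volume, so small Gaussian perturbations can only increase the entropy of the state. That entropy is bounded above, so the state reveals little about the latest perturbation. Consequently the cost vectors cannot concentrate near ties between vertices.

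Our third contribution is to locate the end of the $1/k$ regime. Section 4 shows that convex combinations of $k$ vertices cannot beat $LD^2/k$ while $k\lesssim\kappa$. Our method beats it once $k\gg\kappa\ln(2\kappa)$. Beyond this threshold the lower bound is of order $k^{-2}$, and we do not claim that the exponent $4/3$ is optimal.

Several ingredients come from earlier work. The underlying differential equation is an accelerated primal-dual flow of the type studied by Luo [20] and Li et al. [19]. Hamiltonian dynamics are used for smooth optimization by Fu and Wibisono [8], among others. Evaluating the force at a random time within a step follows Shen and Lee [24] and Bou-Rabee and Marsden [4]. Abernethy et al. [1] bound Hessian traces of smoothed support functions by Gaussian integration by parts, and Russo and Zou [23] bound conditional means by mutual information.

### 1.1 Notation

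We write $\|\cdot\|$ for the Euclidean norm, and $|Y|:=(\mathbb E\|Y\|^2)^{1/2}$ for a random vector $Y$. The support function of a polytope $Q$ is $\sigma(c):=\max_{v\in Q}\langle c,v\rangle$. A maximizing vertex, chosen by a fixed measurable rule, is denoted by $v(c)$. The linearization of $f$ at $y$ is $f_y(x):=f(y)+\langle\nabla f(y),x-y\rangle$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants only, and $\tilde O(\cdot)$ also hides logarithms.

## 2 A Volume-Preserving Frank-Wolfe Method

Our problem is
$$f^*:=\min_{x\in Q}f(x), \tag{1}$$
where $Q\subset\mathbb R^n$ is a polytope and $f:\mathbb R^n\to\mathbb R$ is convex with $L$-Lipschitz gradient. Gradients may be evaluated outside $Q$. As in [7], a *bound gap* is a difference $f(x)-B$, where $x\in Q$ and $B\le f^*$ is a computed bound.

We are given positive numbers $D,D_\infty,s$ such that
$$\|x-x'\|\le D,\qquad \|x-x'\|_\infty\le D_\infty,\qquad \|d\|_1^2\le s\|d\|^2 \tag{2}$$
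for all $x,x'\in Q$ and all differences $d$ of adjacent vertices. The last condition holds if every such $d$ has at most $s$ nonzero entries. Define
$$\kappa:=\max\{1,\ snD_\infty^2/D^2\}.$$

A stage starts from a point $x_0\in Q$. Replacing $x$ by $(x-x_0)/D$ and $f$ by $f/(LD^2)$, we assume throughout this section that
$$x_0=0\in Q,\qquad L=D=1,\qquad sn\rho^2\le\kappa,$$
where $\rho$ is the rescaled value of $D_\infty$. Put $g_0:=\nabla f(0)$ and $\Delta:=f(0)-f^*$.

The stage takes as input $\varepsilon\in(0,1]$ and $\ell\ge1+\ln(1/\varepsilon)$ satisfying $\kappa\ell\varepsilon\le1$. For an absolute constant $\gamma\in(0,1]$ to be fixed later, set
$$\delta:=\sqrt\varepsilon,\quad T:=128,\quad K:=\left\lceil\frac{T(\kappa\ell)^{1/4}}{\gamma\varepsilon^{3/4}}\right\rceil,\quad h:=\frac TK,\quad \tau:=\frac{\gamma^2\varepsilon^2h}{n\ell}. \tag{3}$$
These choices imply
$$\tfrac12\gamma\varepsilon\ \le\ h\ \le\ \gamma\varepsilon^{3/4}(\kappa\ell)^{-1/4}\ \le\ \gamma\delta^{3/2}. \tag{4}$$

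The state consists of a position $X=(a,w)$ and a momentum $P=(p,q)$, with all four blocks in $\mathbb R^n$. At time $t\ge0$, a position determines a gradient point, a cost vector, and a force:
$$y:=\frac{a}{\delta(1+t)},\qquad c:=w-(t+\delta)g_0,\qquad F(X,t):=\Big(\frac{\nabla f(y)-g_0}{\delta},\ v(c)\Big). \tag{5}$$
Let $J(p,q):=(-q,p)$ and $R:=(I-\frac h{2\delta}J)^{-1}(I+\frac h{2\delta}J)$. The matrix $R$ is orthogonal: it rotates every pair $(p_i,q_i)$ through the same angle. Let $Z_0,Z_1,\dots$ be independent standard Gaussian vectors in $\mathbb R^n$, and put $\xi_k:=(0,\sqrt\tau Z_k)$.

---

**Method 1** *One stage of the volume-preserving Frank-Wolfe method*

Draw $(X_{-1},P_{-1})\sim\mathcal N(0,\frac{\varepsilon^2}{n}I_{4n})$. Set $X_0\gets X_{-1}+\xi_0$ and $P_0\gets P_{-1}$.

For $k=0,\dots,K-1$, with $t_k:=kh$:

1. Draw $\theta_k$ uniformly from $[0,1]$. Set $\tilde X_k\gets X_k+\theta_khP_k$ and $\tilde t_k\gets t_k+\theta_kh$.
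2. Compute $\tilde F_k\gets F(\tilde X_k,\tilde t_k)$. Denote its gradient point, cost vector, and vertex by $\tilde y_k,\tilde c_k,\tilde v_k$.
3. Set $P_k^+\gets P_k-h\tilde F_k$.
4. Set $X_{k+1}\gets\tilde X_k+(1-\theta_k)hP_k^++\xi_{k+1}$ and $P_{k+1}\gets RP_k^+$.

Return
$$x^+:=\frac{h}{1+T}\sum_{k<K}\tilde v_k,\qquad B:=\min_{x\in Q}\ \frac{\delta f_0(x)+h\sum_{k<K}f_{\tilde y_k}(x)}{\delta+T}.$$

---

All random draws are independent. The point $x^+$ is a convex combination of $x_0=0$ and the subproblem solutions, so it is feasible. Computing $B$ takes one more linear optimization, and convexity gives $B\le f^*$. Each $\tilde c_k$ has a density, so the rule for breaking ties is immaterial.

We have two technical results. The first is a warm-start guarantee for the bound gap.

**Theorem 2.1.** *There is an absolute constant $\gamma>0$ for which Method 1 satisfies*
$$\mathbb E[f(x^+)-B]\le\tfrac14(\Delta+\varepsilon).$$

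The second bounds the total movement of the subproblem solutions.

**Theorem 2.2.** *With the same constant $\gamma$,*
$$\sum_{k=0}^{K-2}\mathbb E\|\tilde v_{k+1}-\tilde v_k\|_1\lesssim\Big(1+\frac\Delta\varepsilon\Big)\sqrt{\frac{sn\ell}{\varepsilon}}.$$

To interpret Theorem 2.2, suppose that $\Delta\le\varepsilon$ and use $\|v-v'\|^2\le\rho\|v-v'\|_1$. The mean squared distance between consecutive subproblem solutions is then $O((\kappa\ell\varepsilon)^{1/4})$, whereas the diameter only gives the bound $1$. This is also the factor by which $K$ improves on the usual iteration count $1/\varepsilon$.

We prove the theorems through four propositions. Until $\gamma$ is fixed at the end, hidden constants do not depend on $\gamma$.

### 2.1 The Energy and Some Moment Bounds

Let $x^*$ solve (1), put $g^*:=\nabla f(x^*)$, and define
$$\phi(y):=f(y)-f^*-\langle g^*,y-x^*\rangle,\qquad \bar\sigma(c):=\max_{v\in Q}\langle c,v-x^*\rangle.$$
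Both functions are convex and nonnegative. The function $\bar\sigma$ is sublinear and satisfies $\bar\sigma(c)\le\min\{\|c\|,\rho\|c\|_1\}$. Smoothness of $\phi$ on $\mathbb R^n$ and optimality of $x^*$ give
$$\|\nabla f(y)-g^*\|^2\le2\phi(y),\qquad \bar\sigma(-g^*)=0,\qquad 0\le-\langle g^*,x^*\rangle\le\Delta,\qquad \phi(0)\le\Delta. \tag{6}$$
In particular, $\|g_0-g^*\|\le\sqrt{2\Delta}$. Define
$$P^*:=(\delta x^*,\,g_0-g^*),\qquad F^*:=\frac{JP^*}{\delta}=\Big(\frac{g^*-g_0}{\delta},\,x^*\Big),\qquad \hat P:=P^*+\frac h2F^*.$$
Since $P^*\perp JP^*$ and $h\le\delta$, we have $\|\hat P\|^2\le\frac54(\varepsilon+2\Delta)$. With $y$ and $c$ as in (5), the potential and the energy are
$$V(X,t):=(1+t)\phi(y)+\bar\sigma(c),\qquad E_k:=V(X_k,t_k)+\tfrac12\|P_k-\hat P\|^2.$$

Let $y_k,c_k,v_k,F_k$ be the quantities (5) at $(X_k,t_k)$. They are used only in the analysis. Put $G_k:=F_k-F^*$ and $\tilde G_k:=\tilde F_k-F^*$. Superscripts $a$ and $w$ denote first and second blocks. Finally, set
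$$A:=\Delta+\varepsilon,\qquad m^2:=A+\max_{0\le k\le K}\mathbb EE_k,\qquad \mu:=m^2/\varepsilon\ge1.$$
These numbers are finite because $F$ grows at most linearly.

**Proposition 2.1.** *We have $\mathbb EE_0\le5A$. Throughout the stage,*
$$|P_k|,\ |P_k^+|,\ |X_k|,\ |\tilde X_k|\lesssim m,\qquad |F_k^a|,\ |\tilde F_k^a|,\ |G_k^a|\lesssim\frac m\delta,$$
$$|\tilde F_k^a-F_k^a|+|F_{k+1}^a-\tilde F_k^a|\lesssim\frac{hm}{\delta^2}.$$

*Proof.* The vector $y_0$ is centered with $|y_0|^2=\varepsilon$, and $|w_0|^2=\varepsilon^2+n\tau\le2\varepsilon^2$. By (6), the three terms of $\mathbb EE_0$ are at most
$$\Delta+\tfrac12\varepsilon,\qquad \sqrt2\,\varepsilon+\delta\sqrt{2\Delta},\qquad \varepsilon^2+\tfrac58(\varepsilon+2\Delta).$$
Their sum is at most $5A$, since $\delta\sqrt{2\Delta}\le\frac12\varepsilon+\Delta$.

The definition of $E_k$ gives $|P_k|\lesssim m$, and $\|P_k^+\|=\|P_{k+1}\|$. By (3), every partial sum of the $\xi_i$ has $|\cdot|$-norm $O(\gamma\varepsilon)$. Summing the position updates gives the bounds on $X_k$ and $\tilde X_k$. The bounds on $G_k^a$ and $F_k^a$ follow from (6).

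A move from $(a,t)$ to $(a+\theta hp,t+\theta h)$ changes $y$ by
$$\frac{\theta h}{\delta(1+t+\theta h)}\Big(p-\frac a{1+t}\Big).$$
Hence $|\tilde y_k-y_k|+|y_{k+1}-\tilde y_k|\lesssim hm/\delta$. Smoothness of $f$ now gives the last assertion, which in turn bounds $\tilde F_k^a$ because $h\le\delta$. ∎

### 2.2 An Entropy Bound

Let $S_k:=(X_k,P_k)$ and $\Theta:=(\theta_0,\dots,\theta_{K-1})$. We measure what the state reveals about the latest perturbation by
$$\Lambda_k:=\frac{1}{\sqrt\tau}\big|\mathbb E[Z_k\mid S_k,\Theta]\big|,\qquad \Gamma:=\tau\sum_{k=0}^K\Lambda_k.$$
Every point of $Q$ has norm at most $1$. Conditioning therefore shows that
$$\sqrt\tau\,\mathbb E\langle Z_k,v'\rangle\le\tau\Lambda_k\quad\text{for every $Q$-valued function $v'$ of $(S_k,\Theta)$}. \tag{7}$$

**Proposition 2.2.** $\Gamma\lesssim\gamma m^2$.

*Proof.* Fix $\Theta$. Apart from the added noise, an iteration is a composition of maps of the forms
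$$(X,P)\mapsto(X+\lambda P,P),\qquad (X,P)\mapsto(X,P-hF(X,t)),\qquad (X,P)\mapsto(X,RP).$$
Each is a bijection with measurable inverse that preserves Lebesgue measure. For the middle map this follows from Fubini's theorem and does not require continuity of $F$. Such maps preserve differential entropy, which we denote by $\operatorname{Ent}$.

Since $Z_k$ is independent of $(S_{k-1},\Theta)$, the mutual information $\mathcal I_k$ between $Z_k$ and $S_k$ given $\Theta$ is
$$\mathcal I_k=\operatorname{Ent}(S_k\mid\Theta)-\operatorname{Ent}(S_k\mid Z_k,\Theta)=\operatorname{Ent}(S_k\mid\Theta)-\operatorname{Ent}(S_{k-1}\mid\Theta)$$
for $0\le k\le K$. These entropies are finite, because the states have bounded conditional densities and finite second moments. A Gaussian maximizes entropy for a given second moment, so Proposition 2.1 yields
$$\sum_{k=0}^K\mathcal I_k\le2n\ln\frac{|S_K|^2}{4\varepsilon^2}\lesssim n\Big(1+\ln\frac\mu\varepsilon\Big)\lesssim n\ell\mu.$$

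A probability law with mean $z$ has relative entropy at least $\frac12\|z\|^2$ with respect to $\mathcal N(0,I_n)$. This follows from the variational formula for relative entropy with the test function $\langle z,\cdot\rangle$. Applying it to the law of $Z_k$ given $(S_k,\Theta)$ and averaging gives $\tau\Lambda_k^2\le2\mathcal I_k$. By Cauchy-Schwarz and (3),
$$\Gamma\le\Big(2\tau(K+1)\sum_k\mathcal I_k\Big)^{1/2}\lesssim\gamma\varepsilon\sqrt\mu\le\gamma m^2.\qquad∎$$

### 2.3 Movement of the Subproblem Solutions

Define
$$\mathcal V:=\sum_{k<K}\mathbb E\big[\|\tilde v_k-v_k\|_1+\|v_{k+1}-\tilde v_k\|_1\big].$$

**Proposition 2.3.** *We have $\mathcal V\lesssim\dfrac\mu\gamma\sqrt{\dfrac{sn\ell}{\varepsilon}}$, and consequently $h^2\rho\mathcal V\lesssim\gamma m^2$.*

*Proof.* Put $u_k:=q_k-g_0$ and $u_k^+:=q_k^+-g_0$. During iteration $k$, the cost vector moves along three segments, through the points
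$$c_k,\qquad \tilde c_k=c_k+\theta_khu_k,\qquad \hat c_k:=\tilde c_k+\sqrt\tau Z_{k+1},\qquad c_{k+1}=\hat c_k+(1-\theta_k)hu_k^+.$$
For a segment $[z,z']$, let $\beta(z,z'):=\langle z'-z,v(z')-v(z)\rangle\ge0$. Let $\mathcal W$ be the sum of $\mathbb E\beta$ over all $3K$ segments.

We apply Proposition A.2 to each segment.

- For $[c_k,\tilde c_k]$, use $Z_k$ and $\Lambda_k$. Both endpoints are functions of $(S_k,\Theta)$. After subtracting $\sqrt\tau Z_k$, they are functions of $(S_{k-1},\Theta)$.
- For $[\tilde c_k,\hat c_k]$, again use $Z_k$ and $\Lambda_k$. The additional variable $Z_{k+1}$ is independent of $(S_{k-1},Z_k,\Theta)$, so conditioning on it has no effect.
- For $[\hat c_k,c_{k+1}]$, use $Z_{k+1}$ and $\Lambda_{k+1}$. Both endpoints are functions of $(S_{k+1},\Theta)$, since $P_k^+=R^{-1}P_{k+1}$. After subtracting $\sqrt\tau Z_{k+1}$, they are functions of $(S_k,\Theta)$.

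The triangle inequality and Cauchy-Schwarz then give
$$\mathcal V\le\sqrt{3s\,(\Gamma/\tau)\,\mathcal W}. \tag{8}$$

It remains to bound $\mathcal W$. The middle segments contribute at most $\Gamma$, by (7) and the independence of $Z_{k+1}$ and $\tilde v_k$. For the other segments we follow the quantity
$$M(c,u):=\sigma(c+hu)-\sigma(c-hu).$$
It has three properties.

*(i) For $\theta\in[0,1]$, we have $M(c+\theta hu,u)-M(c,u)\ge\beta(c,c+\theta hu)$.* The function $\chi(\lambda):=\sigma(c+\lambda hu)$ is convex, with subgradient $\chi'(\lambda):=h\langle u,v(c+\lambda hu)\rangle$. Therefore
$$\chi(1+\theta)-\chi(1)\ge\theta\chi'(\theta),\qquad \chi(\theta-1)-\chi(-1)\le\theta\chi'(0).$$
Subtracting the second inequality from the first proves (i).

*(ii) We have $M(c,u')-M(c,u)\ge-2h\|u'-u\|$.* This holds because $\sigma$ is $1$-Lipschitz.

*(iii) We have $\mathbb E[M(\hat c_k,u_k^+)-M(\tilde c_k,u_k^+)]\ge-\tau\Lambda_{k+1}$.* By Jensen's inequality, the noise does not decrease the expectation of $\sigma(\,\cdot+hu_k^+)$. By convexity, it increases $\sigma(\,\cdot-hu_k^+)$ by at most $\sqrt\tau\langle Z_{k+1},v(\hat c_k-hu_k^+)\rangle$. Now apply (7).

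Use these properties along the sequence
$$(c_k,u_k)\to(\tilde c_k,u_k)\to(\tilde c_k,u_k^+)\to(\hat c_k,u_k^+)\to(c_{k+1},u_k^+)\to(c_{k+1},u_{k+1}),$$
and sum over $k$. This gives
$$\mathcal W\le2\Gamma+\mathbb E[M(c_K,u_K)-M(c_0,u_0)]+2h\sum_{k<K}\mathbb E\big[\|q_k^+-q_k\|+\|q_{k+1}-q_k^+\|\big]. \tag{9}$$

The definition of $R$ is equivalent to
$$P_{k+1}-P_k^+=\frac h{2\delta}J(P_{k+1}+P_k^+). \tag{10}$$
Thus $|q_{k+1}-q_k^+|\lesssim hm/\delta=h\sqrt\mu$. Also $\|q_k^+-q_k\|\le h$. The last term of (9) is therefore $O(h\mu)$.

At the final endpoint, sublinearity and (6) give
$$\mathbb EM(c_K,u_K)\le2h\,\mathbb E\sigma(u_K)\le2h\big(|q_K|+\sqrt{2\Delta}+\Delta\big)\lesssim h\mu.$$
At the initial endpoint, $c_0\pm hu_0=w_0\pm hq_0-(\delta\pm h)g_0$. Since $h\le\delta$ and $\sigma\ge0$,
$$-\mathbb EM(c_0,u_0)\le2|w_0|+2h|q_0|-2h\sigma(-g_0)\lesssim\varepsilon.$$

Proposition 2.2 and the inequality $\varepsilon\le2h/\gamma$ now give $\mathcal W\lesssim h\mu/\gamma$. Proposition 2.2 and (3) give $\Gamma/\tau\lesssim n\ell\mu/(\gamma\varepsilon h)$. Substituting in (8) proves the first claim. By (4),
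$$h^2\rho\mathcal V\lesssim\frac{\gamma^2\varepsilon^{3/2}}{\sqrt{\kappa\ell}}\cdot\frac\mu\gamma\sqrt{\frac{\kappa\ell}{\varepsilon}}=\gamma m^2.\qquad∎$$

### 2.4 The Energy Inequality and Proofs of the Theorems

Define
$$\Psi_k:=\big(f^*-f_{\tilde y_k}(x^*)\big)+\langle g^*,\tilde v_k-x^*\rangle.$$
Both summands are nonnegative.

**Proposition 2.4.** *There is an absolute constant $C$ such that, for $0\le k\le K$,*
$$\mathbb EE_k+h\sum_{i<k}\mathbb E\Psi_i\le5A+C\gamma m^2.$$

*Proof.* The function $V$ is jointly convex in $(X,t)$, since its first term is a perspective of $\phi$. One subgradient at $(X,t)$ is $(F(X,t)-F^*,V_t)$, where
$$V_t:=\phi(y)-\langle\nabla f(y)-g^*,y\rangle-\langle g_0,v(c)-x^*\rangle.$$
At $(\tilde X_k,\tilde t_k)$, direct substitution gives $V_t+\langle\tilde G_k,P^*\rangle=-\Psi_k$. Averaging over $\theta_k$ integrates the derivative of $V$ along a segment. Hence
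$$\mathbb E[V(X_k+hP_k,t_{k+1})-V(X_k,t_k)]=h\,\mathbb E[\langle\tilde G_k,P_k-P^*\rangle-\Psi_k]. \tag{11}$$
Since $X_{k+1}=X_k+hP_k-(1-\theta_k)h^2\tilde F_k+\xi_{k+1}$, convexity gives
$$V(X_{k+1},t_{k+1})-V(X_k+hP_k,t_{k+1})\le\langle G_{k+1},\ \xi_{k+1}-(1-\theta_k)h^2\tilde F_k\rangle. \tag{12}$$

Next, $\hat P=(I+\frac h{2\delta}J)P^*$ and $\hat P-hF^*=(I-\frac h{2\delta}J)P^*$, so $R(\hat P-hF^*)=\hat P$. Therefore $\|P_{k+1}-\hat P\|=\|P_k-\hat P-h\tilde G_k\|$, and
$$\tfrac12\|P_{k+1}-\hat P\|^2-\tfrac12\|P_k-\hat P\|^2=-h\langle\tilde G_k,P_k-P^*\rangle+\tfrac{h^2}2\langle\tilde G_k,\tilde F_k\rangle. \tag{13}$$
Adding (11)–(13) and using (7), we obtain
$$\mathbb E[E_{k+1}-E_k+h\Psi_k]\le\tau\Lambda_{k+1}+h^2\,\mathbb E\big[\tfrac12\langle\tilde G_k,\tilde F_k\rangle-(1-\theta_k)\langle G_{k+1},\tilde F_k\rangle\big]. \tag{14}$$

The expression in the last bracket equals
$$(\theta_k-\tfrac12)\langle G_k,F_k\rangle+(\theta_k-\tfrac12)\langle\tilde F_k-F_k,\tilde F_k+G_k\rangle+(1-\theta_k)\langle\tilde F_k-F_{k+1},\tilde F_k\rangle.$$
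The first term has mean zero, because $\theta_k$ is independent of $S_k$. In the other two terms, the first blocks contribute $O(hm^2/\delta^3)$ in expectation, by Proposition 2.1. Since $\|\tilde v_k\|_\infty\le\rho$ and $\|v_k-x^*\|_\infty\le\rho$, the second blocks contribute at most
$$\rho\big(\|\tilde v_k-v_k\|_1+\|v_{k+1}-\tilde v_k\|_1\big).$$
Thus every partial sum of the right sides of (14) is at most
$$\Gamma+h^2\rho\mathcal V+O(h^2m^2/\delta^3).$$
This is $O(\gamma m^2)$ by Propositions 2.2 and 2.3 and by (4). The bound $\mathbb EE_0\le5A$ completes the proof. ∎

**Proof of Theorem 2.1:** Require $C\gamma\le\frac17$. Proposition 2.4 gives $m^2\le6A+m^2/7$. Hence
$$m^2\le7A,\qquad \mathbb EE_K+h\sum_{k<K}\mathbb E\Psi_k\le6A,\qquad |P_K-P_0|\le\sqrt{12A}+\sqrt{10A}\le7\sqrt A. \tag{15}$$

We first relate the output to the final state. The updates imply
$$\tfrac h2(P_{k+1}+P_k^+)=X_{k+1}-X_k-\xi_{k+1}+\tfrac h2(P_{k+1}-P_k)+h^2(\tfrac12-\theta_k)\tilde F_k.$$
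Substituting this in (10) and summing gives
$$h\sum_{k<K}\tilde F_k=P_0-P_K+\frac1\delta J(X_K-X_0+e), \tag{16}$$
where
$$e:=-\sum_{k=1}^K\xi_k+\frac h2(P_K-P_0)+h^2\sum_{k<K}(\tfrac12-\theta_k)F_k+h^2\sum_{k<K}(\tfrac12-\theta_k)(\tilde F_k-F_k).$$
The terms $(\frac12-\theta_k)F_k$ are martingale differences, so they are orthogonal in mean square. Propositions 2.1 and 2.3, together with (4), yield
$$|e^a|\lesssim hm+\frac{h^{3/2}m}{\delta}+\frac{h^2m}{\delta^2}\lesssim\gamma\delta m,$$
$$\mathbb E\bar\sigma(e^w)\lesssim\gamma\varepsilon+hm+h^{3/2}+h^2\rho\mathcal V\lesssim\gamma m^2.$$
We now fix $\gamma$ small enough that also $|e^a|\le\delta\sqrt A$ and $\mathbb E\bar\sigma(e^w)\le A$. An absolute constant suffices, since $m^2\le7A$.

Consider the objective value. The second block of (16) reads
$$(1+T)(x^+-y_K)=q_0-q_K-y_0+e^a/\delta,$$
so $|x^+-y_K|\le9\sqrt A/(1+T)$. Smoothness and (6) give $\phi(x^+)\le2\phi(y_K)+\|x^+-y_K\|^2$. Moreover,
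$$(1+T)\langle g^*,x^+-x^*\rangle\le\Delta+h\sum_{k<K}\Psi_k.$$
Since $f(x^+)-f^*=\phi(x^+)+\langle g^*,x^+-x^*\rangle$, it follows from (15) that
$$(1+T)\,\mathbb E[f(x^+)-f^*]\le A+12A+\frac{81A}{1+T}\le14A. \tag{17}$$

Next consider the bound $B$. Put $z:=-\delta g_0-h\sum_{k<K}\nabla f(\tilde y_k)$. By the definition of $B$,
$$(T+\delta)(f^*-B)=\delta\big(f^*-f_0(x^*)\big)+h\sum_{k<K}\big(f^*-f_{\tilde y_k}(x^*)\big)+\bar\sigma(z).$$
The first term is at most $\delta\langle g^*-g_0,x^*\rangle\le\delta\sqrt{2\Delta}\le A$. The first block of (16) reads
$$z=c_K-w_0+\delta(p_K-p_0)+e^w.$$
By sublinearity and (15), $\mathbb E\bar\sigma(z)\le\mathbb EE_K+2A+7A+A$. Using (15) once more,
$$(T+\delta)\,\mathbb E[f^*-B]\le17A. \tag{18}$$
Together, (17) and (18) give $\mathbb E[f(x^+)-B]\le31A/128\le A/4$. ∎

**Proof of Theorem 2.2:** The left side is at most $\mathcal V$ by the triangle inequality. Apply Proposition 2.3, noting that $\gamma$ is now an absolute constant and that $\mu\le7(1+\Delta/\varepsilon)$ by (15). ∎

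## 3 Computational Guarantees

We now chain stages to reach a target accuracy $\eta\in(0,LD^2]$. For the initial phase we use the following result of Freund and Grigas [7, Bound 3.1]. After a full initial step and $k\ge1$ further iterations with step-sizes $2/(i+2)$, the ordinary Frank-Wolfe method has bound gap at most $2LD^2/(k+4)$. Its bound is the minimum over $Q$ of one of the linearizations it has computed.

---

**Method 2** *Volume-preserving Frank-Wolfe method with restarts*

Set $N\gets LD^2/\eta$ and $\ell\gets1+\ln N$.

1. If $N<\kappa\ell$, run $\lceil2N\rceil$ ordinary Frank-Wolfe iterations and return their point and bound.
2. Otherwise run $\lceil4\kappa\ell\rceil$ ordinary Frank-Wolfe iterations. Let $\bar j$ be the largest integer with $2^{\bar j}\kappa\ell\le N$.
3. For $j=\bar j,\dots,1$, normalize the problem at the current point and run Method 1 with $\varepsilon=2^j/N$ and $\ell$.

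Return the last point $x$ and bound $B$, in the original units.

---

**Bound 3.1.** *Method 2 returns $x\in Q$ and $B\le f^*$ with $\mathbb E[f(x)-B]\le\eta$. The number of first-order evaluations and linear optimizations is*
$$O\Big(\min\big\{N,\ N^{3/4}\big(\kappa(1+\ln N)\big)^{1/4}\big\}\Big),\qquad N=LD^2/\eta. \tag{19}$$
*Consequently, a budget of $k\ge2$ calls to each oracle suffices for*
$$\mathbb E[f(x)-B]\lesssim\frac{LD^2}k\min\Big\{1,\Big(\frac{\kappa\ln k}k\Big)^{1/3}\Big\}. \tag{20}$$

The gap $f(x)-B$ is observed, and by Markov's inequality it is at most $2\eta$ with probability at least $\frac12$. Repeating the method until this happens gives a certified $2\eta$-solution with at most twice the cost in expectation.

**Proof of Bound 3.1:** The case $N<\kappa\ell$ follows from the result just quoted. Otherwise put $\varepsilon_j:=2^j/N$, and measure gaps in units of $LD^2$. Step 2 leaves a gap of at most $1/(2\kappa\ell)<\varepsilon_{\bar j}$.

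Every stage satisfies $\kappa\ell\varepsilon_j\le1$ and $\ell\ge1+\ln(1/\varepsilon_j)$. Suppose the expected gap before stage $j$ is at most $\varepsilon_j$. Applying Theorem 2.1 conditionally on the starting point shows that the expected gap afterwards is at most $\frac14(\varepsilon_j+\varepsilon_j)=\varepsilon_{j-1}$. The final expected gap is therefore at most $1/N$.

By (3), the stage lengths sum to $O((\kappa\ell)^{1/4}N^{3/4})$. This also covers Step 2, because $\kappa\ell\le N$. Thus (19) holds. For (20), take $N$ to be a small constant times $k^{4/3}/(\kappa\ln k)^{1/3}$ if that value exceeds $k$, and use the ordinary method otherwise. ∎

### 3.1 Matroid Polytopes and Related Regions

The edges of a submodular base polytope are parallel to differences of two coordinate vectors. Matroid independence polytopes have, in addition, edges parallel to coordinate vectors [9]. For a matroid of rank $r\ge1$ on $n$ elements we may therefore take $s=2$, $D_\infty=1$, and $D^2=2r$. Then $\kappa=n/r$, and Bound 3.1 specializes as follows.

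**Bound 3.2.** *On the base polytope or independence polytope of any matroid of rank $r\ge1$ on $n$ elements, $k\ge2$ greedy computations suffice for*
$$\mathbb E[f(x)-B]\lesssim\frac{Lr}{k}\min\Big\{1,\Big(\frac{n\ln k}{rk}\Big)^{1/3}\Big\}\le\frac{Ln(\ln k)^{1/3}}{k^{4/3}}.$$

Other regions in $[0,1]^n$ are covered by taking $D^2=n$, which gives $\kappa=s$. For a product of polytopes with at most $b$ coordinates each, we may take $s=b$. For the cube cut by $j$ linear constraints, we may take $s=j+1$, since at least $n-1-j$ coordinate bounds are tight along an edge. The edge condition in (2) is also preserved under Minkowski sums.

### 3.2 Submodular Minimization and Matroid Intersection

Let $\psi$ be a submodular function on $\{1,\dots,n\}$ with $\psi(\emptyset)=0$ and all marginal values in $[-1,1]$. Let $Q$ be its base polytope. Every $x\in Q$ gives the lower bound $\sum_i\min\{x_i,0\}\le\min\psi$. The subgradient and conditional gradient analyses of Bach [2] reach a gap of $\zeta n$ with $O(\zeta^{-2})$ greedy computations.

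**Bound 3.3.** *For $\zeta\in(0,1]$, one can find a set $U$ and a point $x\in Q$ satisfying*
$$\mathbb E\Big[\psi(U)-\sum_i\min\{x_i,0\}\Big]\le\zeta n$$
*with $O\big(\zeta^{-3/2}(1+\ln(1/\zeta))^{1/4}\big)$ greedy computations.*

For two matroids on a ground set $\Omega$ with rank functions $r_1,r_2$, take
$$\psi(U):=r_1(U)+r_2(\Omega\setminus U)-r_2(\Omega).$$
Then $Q$ is the set of differences $x^1-x^2$ of points in the two base polytopes. Started from a difference of two bases, the method returns $x$ in this form. The coordinatewise minimum of $x^1$ and $x^2$ is a fractional common independent set, with value $r_2(\Omega)+\sum_i\min\{x_i,0\}$. By the matroid intersection theorem and Bound 3.3, this value is within $\zeta n$ of the optimum in expectation.

Thus $\tilde O(\zeta^{-3/2})$ maximum-weight basis computations suffice. The Frank-Wolfe reduction of Chakrabarty et al. [5] uses $O(\zeta^{-2})$. So does the auction algorithm of Blikstad and Tu [3], which has the advantage of returning an integral solution.

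**Proof of Bound 3.3:** We round by thresholding, as in [2]. Apply Bound 3.1 to $f(x)=\frac12\|x\|^2$ with $s=2$, $D_\infty=2$, $D^2=4n$, and $\eta=\zeta^2n/16$. Then $\kappa=2$ and $N=64/\zeta^2$.

The bound $B$ is the minimum of an average of linearizations. Let $-z$ be the corresponding average of their gradients. Since $f_y(x)=\langle y,x\rangle-\frac12\|y\|^2$, Jensen's inequality gives $B\le-\sigma(z)-\frac12\|z\|^2$. Therefore
$$\mathcal G:=\sigma(z)-\langle z,x\rangle+\tfrac12\|x+z\|^2\le f(x)-B.$$

Put $U_\alpha:=\{i:z_i\ge\alpha\}$ and $x(U):=\sum_{i\in U}x_i$. The greedy formula for $\sigma$ gives
$$\sigma(z)-\langle z,x\rangle=\int_{\mathbb R}\big(\psi(U_\alpha)-x(U_\alpha)\big)\,d\alpha,$$
and the integrand is nonnegative. For any $\lambda>0$, some $\alpha\in[0,\lambda]$ thus satisfies $\psi(U_\alpha)\le x(U_\alpha)+\mathcal G/\lambda$. We have $z_i\ge0$ on $U_\alpha$ and $z_i<\lambda$ outside it, so
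$$x(U_\alpha)-\sum_i\min\{x_i,0\}\le\|x+z\|_1+n\lambda\le\sqrt{2n\mathcal G}+n\lambda.$$
Let $U$ be the level set with the smallest value of $\psi$, which one more greedy computation identifies. Optimizing $\lambda$ bounds its gap by $4\sqrt{n\mathcal G}$. The expectation of this quantity is at most $4\sqrt{n\eta}=\zeta n$. ∎

## 4 The Length of the 1/k Regime

The guarantee (20) improves on $LD^2/k$ only after roughly $\kappa$ iterations. The next result shows that this delay is necessary. It adapts the simplex argument of [14, 16].

**Bound 4.1.** *Let $2\le s\le D^2\le n$, let $1\le k\le n/8$, and put $\kappa=sn/D^2$. There is a polytope $Q\subset\mathbb R^n$ with $0/1$ vertices, diameter at most $D$, and edges changing at most $s$ coordinates, together with a point $\bar x\in Q$, such that every convex combination $x$ of at most $k$ vertices satisfies*
$$\frac L2\|x-\bar x\|^2\ge\frac{LD^2}{32k}\min\Big\{1,\frac\kappa{16k}\Big\}.$$

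This applies to every method, randomized or not, that starts at a vertex and returns a convex combination of that vertex and the vertices supplied by its oracle. Method 2 is such a method. In the stated parameter range, the best worst-case error is therefore $\Theta(LD^2/k)$ for $k\le\kappa$. It is of smaller order once $k/(\kappa\ln k)$ is large.

**Proof of Bound 4.1:** Let $b$ be the largest power of two not exceeding $s$. The nonconstant rows of the Sylvester-Hadamard matrix, written with entries $0$ and $1$, are $b-1$ vectors in $\{0,1\}^b$. Their Gram matrix is $\frac b4(I+\mathbf 1\mathbf 1^{\mathsf T})$.

Place copies of these vectors in $j:=\lceil2k/(b-1)\rceil$ disjoint coordinate blocks. They are the vertices of a simplex $\Sigma\subset\mathbb R^{jb}$. There are $j(b-1)\ge2k$ vertices, any two differ in at most $b$ coordinates, and their Gram matrix dominates $\frac b4I$.

A vector of barycentric weights with at most $k$ nonzero entries has squared distance at least
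$$\frac1k-\frac1{j(b-1)}\ge\frac1{2k}$$
from the uniform weights. The corresponding point therefore has squared distance at least $b/(8k)$ from the centroid of $\Sigma$.

We have $jb\le\max\{b,8k\}\le n$. Let $Q$ be the product of
$$i:=\big\lfloor\min\{D^2/b,\ n/(jb)\}\big\rfloor\ge1$$
copies of $\Sigma$, padded with zero coordinates, and let $\bar x$ be its centroid. The conditions on the diameter and the edges hold. Moreover,
$$ib\ge\tfrac12\min\{D^2,n/j\}\ge\tfrac12\min\{D^2,\ sn/(16k)\}.$$
A combination of $k$ vertices of $Q$ uses at most $k$ vertices in each factor. Hence $\|x-\bar x\|^2\ge ib/(8k)$, which proves the claim. ∎

## 5 Summary/Conclusions

On polytopes with sparse edges, the rate $LD^2/k$ is unavoidable only for about $\kappa$ iterations, and $\kappa$ can stay bounded as the dimension grows. After that point, Method 2 converges at the rate $\tilde O(LD^2\kappa^{1/3}k^{-4/3})$ for every smooth convex objective. It retains the main features of the Frank-Wolfe method: one linear optimization per iteration, storage of a few vectors, a feasible output built from subproblem solutions, and a computable bound gap. The improvement comes from the stability of the subproblem solutions (Theorem 2.2), which follows from volume preservation and an entropy bound.

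The method needs bounds on $L$, $D$, and $\kappa$, evaluates gradients outside $Q$, and has constants that we have not tried to make practical. The main remaining question is the optimal exponent. For bounded $\kappa$, Bounds 3.1 and 4.1 place it between $4/3$ and $2$. It is also open whether a comparable rate holds on flow and matching polytopes with long edges.

## A Appendix

Here $Q$ lies in the unit ball and satisfies the edge condition in (2). Let $\varphi_\nu$ be the density of $\mathcal N(0,\nu I_n)$, and put $\sigma_\nu:=\sigma*\varphi_\nu$. This function is smooth, has bounded Hessian, and satisfies $\nabla\sigma_\nu(z)\in Q$ for all $z$.

**Proposition A.1.** *Let $H$ be an average of Hessians of $\sigma_\nu$. Then, for every $u\in\mathbb R^n$,*
$$\|Hu\|_1^2\le s\,\langle u,Hu\rangle\operatorname{tr}H.$$

*Proof.* Let $C_v$ be the normal cone of $Q$ at the vertex $v$. Then
$$\nabla\sigma_\nu(z)=\sum_vv\int_{C_v}\varphi_\nu(c-z)\,dc.$$
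The facets of $C_v$ are the sets $C_v\cap C_{v'}$ with $v'$ adjacent to $v$. Their outward unit normals are $(v'-v)/\|v'-v\|$. Differentiating and applying the divergence theorem gives
$$\nabla^2\sigma_\nu(z)=\sum_{\text{edges }\{v,v'\}}\frac{(v-v')(v-v')^{\mathsf T}}{\|v-v'\|}\int_{C_v\cap C_{v'}}\varphi_\nu(c-z)\,d\mathcal H^{n-1}(c).$$
Thus $H=\sum_d\omega_d\,dd^{\mathsf T}$, where $d$ ranges over the edge vectors and $\omega_d\ge0$. By Cauchy-Schwarz and (2),
$$\|Hu\|_1^2\le\Big(\sum_d\omega_d\langle d,u\rangle^2\Big)\Big(\sum_d\omega_d\|d\|_1^2\Big)\le s\,\langle u,Hu\rangle\operatorname{tr}H.\qquad∎$$

**Proposition A.2.** *Let $Z\sim\mathcal N(0,I_n)$ be independent of a pair $(b,b')$ of integrable random vectors. Put $z:=b+\sqrt\tau Z$ and $z':=b'+\sqrt\tau Z$. Suppose that $z,z'$ are measurable with respect to a sigma-field $\mathcal F$ satisfying $\big|\mathbb E[Z\mid\mathcal F]\big|\le\sqrt\tau\Lambda$. Then*
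$$\mathbb E\|v(z')-v(z)\|_1\le\Big(s\Lambda\,\mathbb E\langle z'-z,v(z')-v(z)\rangle\Big)^{1/2}.$$

*Proof.* Put $z_\lambda:=(1-\lambda)z+\lambda z'$ and $H:=\int_0^1\nabla^2\sigma_\nu(z_\lambda)\,d\lambda$. Then $H(z'-z)=\nabla\sigma_\nu(z')-\nabla\sigma_\nu(z)$. Gaussian integration by parts, conditionally on $(b,b')$, gives
$$\mathbb E\operatorname{tr}\nabla^2\sigma_\nu(z_\lambda)=\frac{\mathbb E\langle Z,\nabla\sigma_\nu(z_\lambda)\rangle}{\sqrt\tau}=\frac{\mathbb E\big\langle\mathbb E[Z\mid\mathcal F],\nabla\sigma_\nu(z_\lambda)\big\rangle}{\sqrt\tau}\le\Lambda.$$
Hence $\mathbb E\operatorname{tr}H\le\Lambda$. Proposition A.1 and Cauchy-Schwarz now prove the desired inequality with $\nabla\sigma_\nu$ in place of $v(\cdot)$.

Both $z$ and $z'$ have densities, so almost surely each lies in the interior of the normal cone of a vertex. At such points $\nabla\sigma_\nu\to v(\cdot)$ as $\nu\downarrow0$. Dominated convergence completes the proof. ∎
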